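\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
THE LARGE-$\omega$ LIMITS OF TWO-DIMENSIONAL BRANS-DICKE THEORY
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
\noindent
The $R=T$ theory follows from two-dimensional Brans-Dicke theory at large
$\omega$ if the dilaton is assumed constant up to terms of order $1/\omega$.
In four dimensions this assumption is known to fail.
We prove that in two dimensions, for $\omega\to+\infty$, it follows from the
null energy condition.
Away from singularities every solution, however strong its matter, lies
locally within ${\cal O}(1/\omega)$ of an exact $R=T$ solution, and we identify
all the limits.
For $\omega\to-\infty$ the same holds if the rescaled energy flux is bounded.
When that flux grows like $|\omega|$ a different theory appears, which we
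determine.
\end{abstract}

\section{Introduction}

It is well known that Einstein's equations carry no dynamics in
two-dimensional (2D) spacetimes, where the Einstein tensor of every metric
vanishes.
The usual remedy is to add a scalar field, as in the constant curvature model
of Teitelboim and Jackiw \cite{jt}.
The extension of this model to matter, known as the $R=T$ theory \cite{rt},
has the action
\begin{equation}
S=\int d^2x\sqrt{-g}\left(\psi R+\tfrac12(\partial\psi)^2+\Lambda
  +2{\cal L}_{matter}\right).
\label{RT}
\end{equation}
The field $\psi$ drops out of the equation for the metric, $R-\Lambda=T$.

Lemos and S\'a \cite{ls} proposed this theory as the 2D analogue of General
Relativity by deriving it from the Brans-Dicke action
\begin{equation}
S=\int d^2x\sqrt{-g}\left\{e^{-2\phi}\left[R-4\omega(\partial\phi)^2
  +4\lambda^2\right]+4{\cal L}_{matter}\right\}.
\label{BD}
\end{equation}
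They inserted the ansatz
\begin{equation}
\phi=\phi_0+\frac{\psi}{4\omega}+{\cal O}(\omega^{-2}),
\label{ansatz}
\end{equation}
rescaled $\lambda^2$ and the matter by $\omega$, and found (\ref{RT}) for both
$\omega\to+\infty$ and $\omega\to-\infty$.
They also followed the limit on the explicit vacuum solutions \cite{ls2}.
Mann and Ross \cite{mr} reached the same action by a formal limit $D\to2$ of
$D$-dimensional gravity, and Grumiller and Jackiw \cite{gj} obtained it with an
additional Liouville potential; see \cite{fmsw} for a discussion of such
proposals.
These are limits of actions, of equations, or of special families of
solutions.

They leave open whether general solutions of (\ref{BD}) approach solutions of
(\ref{RT}), and there is reason for doubt.
In four dimensions many solutions have $\phi-\phi_0\sim\omega^{-1/2}$ and tend
to General Relativity with an extra massless scalar \cite{anom}.
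This anomaly occurs whether or not the matter is traceless \cite{nc}.
Convergence to General Relativity has recently been proved for $f(R)$ gravity,
globally in time, for small and well-prepared data \cite{lm}.

Here we answer the 2D question locally, with no ansatz and no smallness
condition.
We obtain four results.
(A) The error in the equation $R-\Lambda=T$ obeys a pointwise bound of order
$1/\omega$, with an optimal constant.
(B) For $\omega\to+\infty$, the null energy condition and a fixed affine
distance from singularities imply that each solution is within
${\cal O}(1/\omega)$ of an exact $R=T$ solution, and that every sequence of
solutions has a convergent subsequence.
No bound on the curvature, the dilaton or the matter is assumed.
For $\omega\to-\infty$ this holds under a bound on the rescaled null energy
flux.
(C) Every Lipschitz $R=T$ solution with the corresponding sign of null energy
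is such a limit.
(D) For $\omega\to-\infty$ and rescaled flux of order $|\omega|$, the limit is
instead $R-\Lambda=T-(\partial\sigma)^2$ with $\Box\sigma=0$.
So the two signs of $\omega$ are not equivalent.

Section~2 gives the exact equations and the bound (A).
Sections~3, 4 and 5 prove (B), (C) and (D), and the last section discusses
their scope.

\section{A Sharp Bound on the Deviation from $R=T$}

We use signature $(-,+)$, and Brans-Dicke solutions are always taken to be
smooth.
The field equations of (\ref{BD}) are \cite{ls}
\begin{gather}
e^{2\phi}T_{ab}=D_aD_b\phi-2(\omega+1)D_a\phi D_b\phi
 -g_{ab}\left[\Box\phi-(\omega+2)(\partial\phi)^2+\lambda^2\right],
\label{f1}\\
R-4\omega\Box\phi+4\omega(\partial\phi)^2+4\lambda^2=0.
\label{f2}
\end{gather}
Unless a matter model is named, $T_{ab}$ is any tensor for which they hold.
The null energy condition (NEC) is $T_{kk}\equiv T_{ab}k^ak^b\ge0$ for null
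$k^a$.
For $\omega\neq-1$ and a constant $\phi_0$, define
\begin{equation}
\ep=\frac1{\omega+1},\quad
\theta=-\frac2\ep(\phi-\phi_0),\quad
\Lambda=-\frac8\ep\lambda^2,\quad
\tau_{ab}=-\frac4\ep e^{2\phi}T_{ab}.
\label{defs}
\end{equation}
This is only a change of variables.
It turns (\ref{f1}) and (\ref{f2}) into
\begin{gather}
\tau_{ab}=2D_aD_b\theta+2D_a\theta D_b\theta
 -g_{ab}\left[2\Box\theta+(1+\ep)(\partial\theta)^2+\tfrac12\Lambda\right],
\label{met}\\
{\cal E}\equiv R+2(1-\ep)\Box\theta+\ep(1-\ep)(\partial\theta)^2
 -\tfrac12\ep\Lambda=0.
\label{dil}
\end{gather}
At $\ep=0$ these are the field equations of (\ref{RT}), with $\psi=-2\theta$
and energy-momentum tensor $\tau_{ab}$.
The tensor given by the right side of (\ref{met}) obeys the identity
\begin{equation}
D^a\left(e^{\ep\theta}\tau_{ab}\right)=e^{\ep\theta}{\cal E}\,D_b\theta ,
\label{bianchi}
\end{equation}
so (\ref{dil}) ensures the conservation of $T_{ab}$.
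The trace of (\ref{met}) is
$\tau=-2\Box\theta-2\ep(\partial\theta)^2-\Lambda$, and eliminating
$\Box\theta$ gives
\begin{equation}
R-(1-\tfrac12\ep)\Lambda-(1-\ep)\tau=\ep(1-\ep)(\partial\theta)^2 .
\label{exact}
\end{equation}
The problem is therefore to bound the gradient of $\theta$ independently of
$\omega$.

Along a null geodesic with affine parameter $s$ and tangent $k$,
eq.~(\ref{met}) reads
\begin{equation}
\theta''+\theta'^2=\tfrac12\tau_{kk}.
\label{ray}
\end{equation}
This is a Raychaudhuri equation, and we use it as in the focusing argument of
the singularity theorems (for Brans-Dicke versions of these see
\cite{woolgar}).
Define the \emph{defocusing flux} of a geodesic segment by
\begin{equation}
\mu=\int J\,ds,\qquad J=\tfrac12\max(\tau_{kk},0).
\end{equation}
If the NEC holds and $\omega>-1$, then $\mu=0$.
If the NEC holds and $\omega<-1$, then $\mu$ is the rescaled null energy flux.

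Suppose that the segment $|s|<L$ has defocusing flux at most $\mu$.
We claim that
\begin{equation}
|\theta'(0)|\le\mu+\frac1L .
\label{grad}
\end{equation}
Reversing $s$ if necessary, it is enough to treat the case $\theta'(0)<-\mu$.
For $0\le s<L$ put $q=\theta'+\mu-\int_0^sJ$.
Then $\theta'\le q$, $q(0)<0$ and, by (\ref{ray}), $q'\le-\theta'^2$.
Hence $\theta'\le q<0$ throughout, and $q'\le-q^2$.
Integrating, $0>1/q(s)\ge1/q(0)+s$ for all $s<L$.
Thus $|q(0)|\le1/L$, which is (\ref{grad}).

For null vectors $k,l$ with $g(k,l)=-1$ one has
$(\partial\theta)^2=-2(k^aD_a\theta)(l^bD_b\theta)$.
Combining (\ref{exact}) and (\ref{grad}) we obtain the first result.

\medskip\noindent
{\bf (A)} \emph{Let the geodesics through a point with tangents $k$ and $l$
extend for affine lengths $L_1$ and $L_2$ on each side, with defocusing fluxes
$\mu_1$ and $\mu_2$. Then at that point}
\begin{equation}
\left|R-(1-\tfrac12\ep)\Lambda-(1-\ep)\tau\right|\le
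\frac{2|\omega|}{(\omega+1)^2}
\left(\mu_1+\frac1{L_1}\right)\left(\mu_2+\frac1{L_2}\right).
\label{sharp}
\end{equation}

\medskip
The constant cannot be lowered for any $\omega\ne-1$.
Take the vacuum solution with $\lambda=0$,
\[
e^{-2\phi}=u+v>0,\qquad g=-2(u+v)^\omega\,du\,dv,\qquad
R=-2\omega(u+v)^{-\omega-2},
\]
a time-dependent version of one in \cite{ls2}.
Each null geodesic ends at finite affine distance on one side, and
$L_1L_2=(u+v)^{\omega+2}/(\omega+1)^2$.
So (\ref{sharp}) is an equality at every point.

\section{The Convergence of the Solutions}

We now pass from the equation to its solutions.
In the conformal gauge $g=-2e^{2\rho}du\,dv$ one has
$R=4e^{-2\rho}\rho_{uv}$, where subscripts on functions denote partial
derivatives.
Equations (\ref{dil}) and (\ref{met}) become
\begin{align}
\left[\rho-(1-\ep)\theta\right]_{uv}
 &=\tfrac12\ep(1-\ep)\theta_u\theta_v+\tfrac18\ep\Lambda e^{2\rho},
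\label{c1}\\
\tau_{uu}&=2e^{2\rho}\left(e^{-2\rho}\theta_u\right)_u+2\theta_u^2
 \qquad(\mbox{and }u\to v),
\label{c2}\\
\tau_{uv}&=-2\theta_{uv}-2\ep\theta_u\theta_v+\tfrac12\Lambda e^{2\rho}.
\label{c3}
\end{align}
A \emph{weak solution} of the $R=T$ theory consists of Lipschitz functions
$\rho,\theta$ and distributions $\tau_{ab}$ which satisfy
(\ref{c1})--(\ref{c3}) with $\ep=0$.
It obeys $4\rho_{uv}-\Lambda e^{2\rho}=-2\tau_{uv}$, which is $R-\Lambda=\tau$
multiplied by $\sqrt{-g}$.

The example above shows that one has to stay away from singularities.
We express this as follows.
Choose a point $p$ and null vectors $k,l$ there with $g(k,l)=-1$, and set
$\phi_0=\phi(p)$.
Let $\gamma(u)=\exp_p(uk)$, and let $l(u)$ be the parallel transport of $l$
along $\gamma$.
Our hypothesis is that, in some fixed unit of length,
\begin{equation}
(u,s)\mapsto\exp_{\gamma(u)}\left(s\,l(u)\right)
\quad\mbox{is defined for }|u|,|s|\le2 .
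\label{square}
\end{equation}
Since the $s$-lines are null geodesics,
$\partial_s\,g(\partial_u,\partial_s)=\frac12\partial_u\,
g(\partial_s,\partial_s)=0$, and so $g(\partial_u,\partial_s)=-1$.
The map is thus a local diffeomorphism.
We pull the solution back to the square, where
$g=-2\,du\,ds-F\,du^2$ with $F(u,0)=0$.

The null geodesics of the other family are the curves $s=\Sigma(u,v)$, with
$\Sigma_u=-F/2$ and $\Sigma(0,v)=v$.
Where they exist, $(u,v)$ are conformal coordinates and $e^{2\rho}=\Sigma_v$.
Clearly $\rho(0,v)=0$, and $\rho(u,0)=0$ because $u$ is affine on $\gamma$.
Fluxes along the two families are computed inside the square, with the affine
tangents $e^{-2\rho}\partial_u$ and $e^{-2\rho}\partial_v=\partial_s$.

\medskip\noindent
{\bf (B)} \emph{Consider solutions with $|\ep|\le1$ and $|\Lambda|\le\Lambda_0$
which satisfy (\ref{square}) and whose defocusing fluxes are at most $M$.
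(Under the NEC with $\omega\ge0$ one may take $M=0$.)
Put $m=M+1$ and $h=1/(200m^2+\Lambda_0)$.}

\emph{(i) The coordinates $(u,v)$ exist on
$P=\{|u|\le\frac12,\ |v|\le h\}$, and there
$|\theta|\le2m$, $|\theta_u|\le8m$, $|\theta_v|\le2m$.
In particular $|\phi-\phi_0|\le m/|\omega+1|$.}

\emph{(ii) For each such solution there is a smooth exact solution
$(\hat\rho,\theta,\hat\tau_{ab})$ of the $R=T$ theory, with the same $\Lambda$,
such that}
\begin{equation}
\|\rho-\hat\rho\|_{C^1(P)}+\|\tau_{ab}-\hat\tau_{ab}\|_{C^0(P)}
\le\frac{C(M,\Lambda_0)}{|\omega+1|}.
\label{shadow}
\end{equation}

\emph{(iii) Every sequence of such solutions with $|\omega|\to\infty$ has a
subsequence which converges on $P$ to a weak solution of the $R=T$ theory.
The functions $\rho,\theta$ converge uniformly, their first derivatives
converge in $L^r$ for all $r<\infty$, and $\tau_{ab}$ converges as a
distribution.}

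\medskip
To prove (i), apply (\ref{grad}) with $L=1$, first along $\gamma$ and then
along the $s$-lines.
Since $\theta(p)=0$, this gives
\begin{equation}
|\theta_s|\le m,\qquad|\theta|\le2m\qquad\mbox{for }|u|,|s|\le1 .
\label{first}
\end{equation}
Next we bound $\rho$ by continuity.
Suppose that, for some $h'\le h$, the coordinates exist for $|u|\le1$,
$|v|\le h'$ and that $\frac12\le e^{2\rho}\le2$ there.
Then $|s|\le2h'<1$, so (\ref{first}) applies and $|\theta_v|\le2m$.
A line of constant $v$ has affine length at most $4$.
On it write $\theta'=G'+K$, where $K=\int J$ takes values in $[0,M]$.
By (\ref{ray}) the function $G$ is concave.
Its total variation is therefore at most twice its oscillation, and its
oscillation is at most $4m+4M$.
Hence
\begin{equation}
\int_{-1}^1|\theta_u|\,du\le2(4m+4M)+4M\le20m .
\label{tv}
\end{equation}
Define
\begin{equation}
\hat\rho(u,v)=\theta(u,v)-\theta(u,0)-\theta(0,v),
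\label{hat}
\end{equation}
so that $|\hat\rho|\le3mh'$.
Integrating (\ref{c1}) from the axes we find
\begin{equation}
\rho=(1-\ep)\hat\rho+\ep\int_0^u\!\!\int_0^v
\left[\tfrac12(1-\ep)\theta_u\theta_v+\tfrac18\Lambda e^{2\rho}\right].
\label{int}
\end{equation}
With (\ref{tv}) this yields
$|\rho|\le(6m+40m^2+\frac14\Lambda_0)h'\le\frac14<\frac12\ln2$,
which strictly improves the supposed bound.
By smooth dependence of $\Sigma$ on $v$, the set of admissible $h'$ is thus
open in $[0,h]$.
It contains $0$, and it is closed because the curves remain in $|s|\le2h$,
well inside the square.
So $h'=h$ is admissible.
Finally, from any point of $P$ the line of constant $v$ extends for an affine
length $\frac14$ on each side.
Then (\ref{grad}) gives $|\theta_u|\le2(M+4)\le8m$, which completes (i).

For (ii), note that $\hat\rho_{uv}=\theta_{uv}$, which is (\ref{c1}) at
$\ep=0$.
Define $\hat\tau_{ab}$ from $(\hat\rho,\theta)$ by (\ref{c2}) and (\ref{c3})
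at $\ep=0$.
This is an exact $R=T$ solution, and $\hat\tau_{ab}$ is conserved by
(\ref{bianchi}).
By (i), $\hat\rho$ is bounded in $C^1(P)$ and the integrand in (\ref{int}) is
bounded.
Hence $\rho-\hat\rho={\cal O}(\ep)$ in $C^1(P)$.
In the difference of the sources the second derivatives cancel:
\[
\hat\tau_{uu}-\tau_{uu}=4(\rho-\hat\rho)_u\,\theta_u,\qquad
\hat\tau_{uv}-\tau_{uv}=2\ep\theta_u\theta_v
 +\tfrac12\Lambda\left(e^{2\hat\rho}-e^{2\rho}\right),
\]
and likewise for $vv$.
This proves (\ref{shadow}).

For (iii), $\rho$ and $\theta$ are uniformly Lipschitz and vanish at $p$.
Along a subsequence they converge uniformly, and $\Lambda$ converges.
Fix $v$.
The function $e^{-2\rho}\theta_u$ is bounded, and by (\ref{ray}) its total
increase in $u$ is at most $M$, so it has uniformly bounded variation.
By Helly's theorem the functions $\theta_u(\cdot,v)$ are precompact in $L^1$.
Their only possible limit is the derivative of the uniform limit of
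$\theta(\cdot,v)$, so they converge in $L^1$ for every $v$.
Being bounded, $\theta_u$ then converges in every $L^r(P)$.
The same argument applies to $\theta_v$, and (\ref{hat}) and (\ref{shadow})
transfer the conclusion to $\rho_u$ and $\rho_v$.
Every product in (\ref{c1})--(\ref{c3}) now passes to the limit, once
(\ref{c2}) is written as
$\tau_{uu}=2\theta_{uu}-4\rho_u\theta_u+2\theta_u^2$.
This proves (iii).
(Bounded variation along null directions is also the source of compactness in
the high-frequency limits of \cite{lr}.)

Thus, under the NEC, the behaviour $\phi-\phi_0={\cal O}(1/\omega)$ assumed in
(\ref{ansatz}) is forced by the field equations when $\omega\to+\infty$.
The four-dimensional anomaly has no counterpart in this limit.

\section{The Set of All Limits}

By (\ref{defs}), the limits in (B) of solutions obeying the NEC have
$\tau_{uu},\tau_{vv}\le0$ if $\omega\to+\infty$, and
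$\tau_{uu},\tau_{vv}\ge0$ if $\omega\to-\infty$.
We now show that locally there is no other restriction.

\medskip\noindent
{\bf (C)} \emph{(i) Let a weak $R=T$ solution have $\tau_{uu},\tau_{vv}\le0$
(respectively $\ge0$).
Near any point, and after a $C^{1,1}$ reparametrization of $u$ and of $v$, it
is a limit in the sense of (B) of Brans-Dicke solutions which obey the NEC and
have $\omega\to+\infty$ (respectively $-\infty$).}

\emph{(ii) Take a smooth $R=T$ solution on a closed $(u,v)$ rectangle, whose
matter is a scalar field $f$ with a smooth potential $V$.
For each $j$ it is approximated in $C^j$ on the whole rectangle, with error
${\cal O}(1/\omega)$, by Brans-Dicke solutions with the same rescaled matter
Lagrangian.}

\medskip
For (i), $\rho_{uv}=\theta_{uv}$ means that $\rho-\theta$ is the sum of a
Lipschitz function of $u$ and one of $v$.
Absorbing these into the coordinates we may take $\rho=\theta$.
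This is the scalar form of the theory (compare \cite{boozer}).
With $w=e^{-\theta}$, eq.~(\ref{c2}) becomes
\begin{equation}
\tau_{uu}=-2w_{uu}/w,\qquad\tau_{vv}=-2w_{vv}/w .
\end{equation}
The hypothesis thus says that $w$ is convex (concave) in each variable
separately.
Mollify $w$ and add (subtract) a small multiple of $u^2+v^2$.
On a smaller rectangle this gives smooth, uniformly Lipschitz $R=T$ solutions
with strict inequalities, which converge to the given one in the sense of (B).
By a diagonal argument it is enough to approximate each of them.

Keep the metric of such a solution fixed, and look for a dilaton of the form
\begin{equation}
\theta_\ep=\frac2\ep\ln\left(1+\frac{\ep z}2\right).
\label{z}
\end{equation}
Then (\ref{dil}) is the linear wave equation
\begin{equation}
\Box z=-\frac{R-\frac12\ep\Lambda}{2(1-\ep)}\left(1+\frac{\ep z}2\right).
\label{lin}
\end{equation}
Solve it with $z=\theta$ on the axes.
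The solution depends smoothly on $\ep$ and equals $\theta$ at $\ep=0$, so
$\theta_\ep\to\theta$ with all derivatives.
Defining $\tau_{ab}$ by (\ref{met}) we obtain Brans-Dicke solutions, and the
strict inequalities persist for small $\ep$.
They give the NEC for $\ep>0$ (respectively $\ep<0$), which proves (i).
These approximations also satisfy the hypotheses of (B) in a suitable unit of
length, because $\rho$ is uniformly bounded and, by (\ref{ray}), so are the
fluxes.
The choice $w=1+|u-v|$, a point mass, shows that the limits need not be better
than Lipschitz.

In (ii) the matter equations are
\[
\tau_{ab}=\kappa e^{-\ep\theta}\left\{D_afD_bf
 -g_{ab}\left[\tfrac12(\partial f)^2+V\right]\right\},\qquad\Box f=V'(f),
\]
where $\kappa=\mp1$ for $\omega\to\pm\infty$.
Keep the given $\rho$ and $f$ on the axes.
Determine $\theta$ on the axes from the ordinary differential equations
(\ref{c2}), with the given $\theta,\theta_u,\theta_v$ at the origin.
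For small $\ep$ these data exist and are smooth in $\ep$.
Equations (\ref{c1}), (\ref{c3}) and the equation for $f$ form a semilinear
system $Z_{uv}={\cal N}(Z,\partial Z,\ep)$ for $Z=(\rho,\theta,f)$.
Its integral form is a smooth equation in the Banach space $C^j$, $j\ge3$.
The linearization at the given solution is invertible, since a linear
characteristic problem with smooth coefficients is uniquely solvable on the
whole rectangle.
The implicit function theorem gives solutions $Z_\ep=Z_0+{\cal O}(\ep)$.

It remains to check (\ref{c2}) off the axes.
Let $C_{ab}$ be $e^{\ep\theta}$ times the difference of the two sides of
(\ref{met}).
It is conserved, by (\ref{bianchi}) and the equation for $f$, and $C_{uv}=0$.
Hence $\partial_vC_{uu}=\partial_uC_{vv}=0$, and both components vanish by the
choice of data.

\section{The Anomalous Limit}

For $\omega\to-\infty$, result (B) needs a bound on the rescaled flux.
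We now let that flux be of order $|\omega|$.
This amounts to bounding only the flux of the unrescaled source
$t_{ab}=2e^{2\phi}T_{ab}$.
Write
\begin{equation}
\ep=-\delta^2,\qquad\sigma=\delta\,\theta,\qquad\mbox{so that}\quad
\phi-\phi_0=\tfrac12\delta\sigma,\quad t_{ab}=\tfrac12\delta^2\tau_{ab},
\end{equation}
with $\phi_0$ the value of $\phi$ at the origin.

\medskip\noindent
{\bf (D)} \emph{Take solutions obeying the NEC, in conformal gauge on a fixed
rectangle about the origin, with $\omega\to-\infty$, $\Lambda$ convergent and
$\rho$ uniformly convergent.
Suppose that $\int t_{uu}\,du$ and $\int t_{vv}\,dv$, on all coordinate lines,
and $\iint|\tau_{uv}|\,du\,dv$ are uniformly bounded.
On any smaller rectangle, along a subsequence, $\sigma$ converges uniformly and
$t_{uu},t_{vv},\tau_{uv}$ converge as measures.
The limit $\sigma$ has square integrable first derivatives, and}
\begin{equation}
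R-\Lambda=\tau-(\partial\sigma)^2,\qquad\Box\sigma=0,\qquad
t_{uu}\ge\sigma_u^2,\quad t_{vv}\ge\sigma_v^2,
\label{anomalous}
\end{equation}
\emph{the equations holding as distributions after multiplication by
$\sqrt{-g}$.
Conversely, every smooth solution of (\ref{anomalous}) on a closed rectangle
with $t_{uu}=\sigma_u^2>0$, $t_{vv}=\sigma_v^2>0$ and $\sigma(0,0)=0$ is such a
limit.}

\medskip
In these variables eqs.~(\ref{c2}), (\ref{c3}) and (\ref{exact}) are
\begin{gather}
t_{uu}=\delta\,e^{2\rho}\left(e^{-2\rho}\sigma_u\right)_u+\sigma_u^2
 \qquad(\mbox{and }u\to v),
\label{a1}\\
\sigma_{uv}=\delta\left(\sigma_u\sigma_v+\tfrac14\Lambda e^{2\rho}
 -\tfrac12\tau_{uv}\right),
\label{a2}\\
4\rho_{uv}-(1-\tfrac12\ep)\Lambda e^{2\rho}+2(1-\ep)\tau_{uv}
 =2(1-\ep)\sigma_u\sigma_v .
\label{a3}
\end{gather}
Multiply (\ref{a1}) by $\chi^2e^{-2\rho}$, where $\chi(u)$ is a cutoff
function, and integrate by parts.
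Since $2\delta\chi\chi'\sigma_u\le\frac12\chi^2\sigma_u^2+2\delta^2\chi'^2$, we
get
\[
\int\chi^2e^{-2\rho}\sigma_u^2\,du\le
\int e^{-2\rho}\left(2\chi^2t_{uu}+4\delta^2\chi'^2\right)du .
\]
So on the smaller rectangle $\int\sigma_u^2\,du$, and likewise
$\int\sigma_v^2\,dv$, is uniformly bounded on all coordinate lines.
Then (\ref{a2}) gives $\iint|\sigma_{uv}|={\cal O}(\delta)$.

Put $\alpha(u)=\sigma(u,0)$ and $\beta(v)=\sigma(0,v)$.
It follows that $\sigma=\alpha+\beta+{\cal O}(\delta)$ uniformly.
Moreover $|\sigma_u-\alpha'|\le\int|\sigma_{uv}|\,dv$, which is a function of
$u$ alone with integral ${\cal O}(\delta)$.
The corresponding bound holds for $|\sigma_v-\beta'|$, and therefore
\begin{equation}
\iint\left|\sigma_u\sigma_v-\alpha'(u)\beta'(v)\right|du\,dv={\cal O}(\delta).
\end{equation}
Pass to a subsequence along which $\alpha'$ and $\beta'$ converge weakly in
$L^2$ and the sources converge as measures.
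Then $\sigma$ converges uniformly to a function of $u$ plus a function of $v$,
so the limit obeys $\Box\sigma=0$.
Since $\alpha'$ and $\beta'$ depend on different variables, their product
converges weakly to the product of their limits.
Hence (\ref{a3}) tends to the first equation of (\ref{anomalous}).
Finally, (\ref{a1}) shows that $e^{-2\rho}(t_{uu}-\sigma_u^2)$ tends to zero as
a distribution.
Weak lower semicontinuity of the $L^2$ norm gives the inequalities.

For the converse, keep the given metric and write the given $\sigma$ as
$\alpha(u)+\beta(v)$.
Solve (\ref{lin}) with $z=(\alpha+\beta)/\delta+z_1$ and $z_1=0$ on the axes.
The linear equation for $z_1$ has coefficients and source which are smooth in
$\delta$, so $z_1$ is bounded with all its derivatives.
By (\ref{z}), $\delta\,\theta_\ep\to\alpha+\beta$ with all derivatives.
Define the source by (\ref{met}).
Then (\ref{a1}) gives $t_{uu}\to\alpha'^2>0$ and $t_{vv}\to\beta'^2>0$, so the
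NEC holds for small $\delta$.
By (\ref{a3}), $\tau_{uv}$ tends to the given one.
This proves (D).

The inequalities in (\ref{anomalous}) locate the threshold.
If, in the setting of (D), the rescaled flux in one of the two null directions
is $o(|\omega|)$, then $\sigma_u$ or $\sigma_v$ vanishes in the limit and
$R-\Lambda=\tau$ survives.
At order $|\omega|$ it can fail, even for a free massless scalar field.
To see this, let $\lambda=0$.
For any small $A(u)$ and $B(v)$, eqs.~(\ref{f1}) and (\ref{f2}) are solved by
\begin{gather*}
e^{-2\phi}=1+A+B,\qquad
e^{2\rho}=\left[1-\frac{AB}{(1+A)(1+B)}\right]^{\omega},\\
T_{uv}=0,\qquad 2T_{uu}=-A''-\frac{\omega A'^2}{1+A},\qquad
2T_{vv}=-B''-\frac{\omega B'^2}{1+B}.
\end{gather*}
(This case is solvable for the same reason as the model of \cite{cghs}.)
Take $A=u/\sqrt{|\omega|}$ and $B=\pm v/\sqrt{|\omega|}$.
For large negative $\omega$ both null components are positive, and $T_{ab}$ is
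the energy-momentum tensor of the free field
$f=\int_0^u\sqrt{T_{uu}}\,du+\int_0^v\sqrt{T_{vv}}\,dv$.
As $\omega\to-\infty$, smoothly on compact sets,
\begin{equation}
\phi\to0,\qquad f\to\frac{u+v}{\sqrt2},\qquad
g\to-2e^{\pm uv}du\,dv,\qquad R\to\pm2e^{\mp uv}.
\end{equation}
Here $\Lambda=\tau=0$, so the $R=T$ theory would require a flat metric.
Instead one and the same limiting matter field goes with two different curved
metrics.
For $\omega\to+\infty$ the same family also has curved limits, but $T_{uu}$ and
$T_{vv}$ are negative.
Thus the energy hypothesis in (B) cannot be dropped for either sign of
$\omega$.

\section{Conclusions}

The identification of the $R=T$ theory proposed in \cite{ls} holds for general
solutions.
For $\omega\to+\infty$ it needs only the NEC, a bounded rescaled cosmological
constant and a fixed affine distance from singularities.
In this respect the 2D limit is better behaved than the four-dimensional limit
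which motivated it \cite{anom,nc}.
The reason is that the null components of the 2D field equations contain no
curvature term, and so constrain the dilaton directly.

Our statements are local, since (\ref{sharp}) is saturated near singularities.
Results (B) and (D) concern the metric, the dilaton and the energy-momentum
tensor, and do not assert that the equations of an arbitrary matter model
survive a weak limit.
We have also not classified the limits $\omega\to-\infty$ in which even the
unrescaled flux diverges.

Lastly, the two signs of $\omega$ differ physically.
For static dust of density $\varrho$ and a weak Newtonian potential $U$, one
has $R\simeq-2U''$ and $\tau=4(\omega+1)e^{2\phi}\varrho$.
So positive masses attract in the limit $\omega\to-\infty$ and repel in the
limit $\omega\to+\infty$.
It is the attractive theory which has an anomalous companion,
eq.~(\ref{anomalous}), with $\sigma$ in the role of the remnant scalar field of
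four dimensions.

\begin{thebibliography}{99}

\bibitem{jt} C. Teitelboim, Phys. Lett. {\bf B126} (1983) 41;
R. Jackiw, in \emph{Quantum Theory of Gravity}, ed. S. Christensen
(Adam Hilger, Bristol, 1984), p.~403.

\bibitem{rt} R. B. Mann, A. Shiekh and L. Tarasov, Nucl. Phys. {\bf B341}
(1990) 134; R. B. Mann, S. M. Morsink, A. E. Sikkema and T. G. Steele,
Phys. Rev. {\bf D43} (1991) 3948.

\bibitem{ls} J. P. S. Lemos and P. M. S\'a, \emph{The two-dimensional analogue
of General Relativity}, gr-qc/9310041.

\bibitem{ls2} J. P. S. Lemos and P. M. S\'a, \emph{The black holes of a general
two-dimensional dilaton gravity theory}, gr-qc/9311008.

\bibitem{mr} R. B. Mann and S. F. Ross, \emph{The $D\to2$ limit of General
Relativity}, gr-qc/9208004.

\bibitem{gj} D. Grumiller and R. Jackiw, \emph{Liouville gravity from Einstein
gravity}, arXiv:0712.3775.

\bibitem{fmsw} S. C. Fletcher, J. B. Manchak, M. D. Schneider and
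J. O. Weatherall, \emph{Would two dimensions be world enough for spacetime?},
arXiv:1709.07438.

\bibitem{anom} C. Romero and A. Barros, Phys. Lett. {\bf A173} (1993) 243;
N. Banerjee and S. Sen, Phys. Rev. {\bf D56} (1997) 1334;
V. Faraoni, gr-qc/9805057;
V. Faraoni and J. C\^ot\'e, arXiv:1811.01728.

\bibitem{nc} H. K. Nguyen and B. Chauvineau, \emph{New exact solution and
${\cal O}(1/\sqrt\omega)$ anomaly in Brans-Dicke gravity with trace-carrying
matter}, arXiv:2402.14076.

\bibitem{lm} P. G. LeFloch and Y. Ma, \emph{The general-relativistic limit of
$f(R)$ gravity}, arXiv:2610.38795.

\bibitem{woolgar} E. Woolgar, \emph{Scalar-tensor gravitation and the
Bakry-\'Emery-Ricci tensor}, arXiv:1302.1893.

\bibitem{lr} J. Luk and I. Rodnianski, \emph{High-frequency limits and null
dust shell solutions in general relativity}, arXiv:2009.08968.

\bibitem{boozer} A. D. Boozer, Eur. J. Phys. {\bf 29} (2008) 319.

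\bibitem{cghs} C. G. Callan, S. B. Giddings, J. A. Harvey and A. Strominger,
Phys. Rev. {\bf D45} (1992) R1005.

\end{thebibliography}

\end{document}
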